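\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Uniqueness and exact multiplicity for the MEMS equation\\ in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper counts the solutions, at both ends of the range of the parameter $\lambda>0$, of the problem
\[
\left\{\begin{array}{ll}
-\Delta u=\dfrac{\lambda f(x)}{(1-u)^2}&\text{in }\Omega,\\[2mm]
0<u<1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
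\end{array}\right.\tag*{$(S)_{\lambda,f}$}
\]
Throughout, $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge2$, and $f\ge0$ is bounded and nontrivial. Solutions are taken in $C^1(\bar\Omega)$, and so lie in $W^{2,p}(\Omega)$ for all finite $p$. In the model of an electrostatic micro-electromechanical system (MEMS), $u$ is the deflection of a membrane, $\lambda$ measures the voltage, and the profile $f$ describes the permittivity of the membrane \cite{PB}.

The Morse index $m(u,\lambda)$ of a solution is the number of negative Dirichlet eigenvalues of
\[
L_{u,\lambda}=-\Delta-\frac{2\lambda f}{(1-u)^3}.
\]
The following facts are known.

\medskip\noindent{\bf Theorem A \cite{E,EGG,GG}.} {\em
\begin{enumerate}
\item There is a pull-in voltage $\lambda^*\in(0,\infty)$ such that $(S)_{\lambda,f}$ has no solution for $\lambda>\lambda^*$, and has a minimal solution $u_\lambda$ for $\lambda<\lambda^*$. It increases with $\lambda$ and has Morse index zero.
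\item Let $2\le N\le7$, and let $f$ be a smooth positive function multiplied by power laws,
\begin{equation}\label{power}
f(x)=h(x)\prod_{i=1}^k|x-p_i|^{\alpha_i},\qquad p_i\in\Omega,\quad\alpha_i\ge0,\quad\inf_\Omega h>0 .
\end{equation}
Then, along any sequence of solutions, $\|u_n\|_\infty\to1$ if and only if $m(u_n,\lambda_n)\to\infty$.
\end{enumerate}}

\noindent We only use the first item, whose proof by monotone iteration needs no regularity of $f$ beyond boundedness.

\medskip
Guided by the Joseph--Lundgren diagram of the ball \cite{JL}, Esposito and Ghoussoub \cite{EG} made three conjectures.
\begin{enumerate}
\item If $2\le N\le7$, a curve of solutions runs from $(0,0)$ to touchdown, $\|u\|_\infty\to1$, through infinitely many turning or bifurcation points.
\item If $N\ge2$ then, whatever the profile, the solution is unique when $\lambda$ is small.
\item If $2\le N\le7$, the number of solutions is exactly two when $\lambda$ is slightly below $\lambda^*$.
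\end{enumerate}
They proved Conjecture 1 for the profiles \eqref{power}, extending work of Guo and Wei \cite{GW}. They proved Conjecture 2 for $f=|x|^\alpha$ in star-shaped domains with $N\ge3$, and more generally under a condition of Schaaf \cite{Sc}. They also treated $f\equiv1$ in strictly convex or symmetric planar domains. Some restriction on $\Omega$ is needed, since a planar annulus carries two radial solutions \cite{FZ}. Conjecture 3 was proved by Esposito \cite{E} among solutions of bounded Morse index. To our knowledge it has remained open without that bound, even for $f\equiv1$.

\medskip
We prove Conjecture 3 and characterize the domains in which Conjecture 2 holds. We call $f$ {\em admissible} if $a=\sqrt f$ lies in $L^\infty(\Omega)\cap H^1_{loc}(\Omega)$ and, for some $K$,
\begin{equation}\label{adm}
\int_{B_r(x)}|\nabla a|^2\le Kr^{N-2}\qquad\text{whenever }B_{2r}(x)\subset\Omega .
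\end{equation}
Positive Lipschitz functions on $\bar\Omega$ and the profiles \eqref{power} are admissible. So is {\em every nontrivial $f\ge0$ in $C^2(\bar\Omega)$}, however it vanishes. Indeed, for $t\le d=\dist(x,\partial\Omega)$ Taylor's formula gives $|\nabla f(x)|\le f(x)/t+Ct$, and the choice $t=\min\{d,\sqrt{f(x)}\}$ yields $|\nabla a|\le C(1+1/d)$.

The obstruction to uniqueness is the following object. A function $w\ge0$ in $H^1_{loc}(D)\cap C^{0,2/3}_{loc}(D)$ is {\em folded harmonic} in an open set $D$ if it is harmonic in $\{w>0\}$ and stationary, that is,
\begin{equation}\label{stat}
\int_D\big(|\nabla w|^2\dv X-2\langle DX\,\nabla w,\nabla w\rangle\big)=0\qquad\text{for all }X\in C^1_c(D;\R^N).
\end{equation}
Examples are $|h|$ with $h$ harmonic, and $|{\rm Re}\,z^{3/2}|$ in the plane. These functions belong to the class studied by Tavares and Terracini \cite{TT}. One should think of them as moduli of the two-valued, or $\mathbb Z/2$, harmonic functions of gauge theory \cite{Do}. We call $\Omega$ {\em rigid} if the constant $1$ is the only folded harmonic function in $\Omega$ that is continuous on $\bar\Omega$ and equals $1$ on $\partial\Omega$. Our results are as follows.

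\begin{itemize}
\item {\em Conjecture 3 is true} in every smooth bounded domain and for every admissible profile (Theorem \ref{two}). Conjecture 1 holds for every smooth profile (Theorem \ref{index} and Remark \ref{c1}).
\item {\em Conjecture 2 holds for all admissible profiles if and only if $\Omega$ is rigid} (Theorem \ref{small}). In every dimension, mean convex domains and star-shaped domains are rigid, and domains with disconnected boundary are not (Theorem \ref{rigid}).
\item {\em For every $N\ge3$, Conjecture 2 fails in a domain diffeomorphic to a ball}, with a profile of class $C^k$ for any prescribed $k$ (Theorem \ref{ball}).
\end{itemize}

The positive results rest on one a priori estimate: the set of all solutions is bounded in $C^{0,2/3}(\bar\Omega)$ (Theorem \ref{holder}). For $f\equiv1$ the interior estimate is due to D\'avila, Wang and Wei \cite{DWW}, who adapted the blow-up scheme of Noris, Tavares, Terracini and Verzini \cite{NTTV}; see also \cite{WY,WZ}. We follow that scheme with two additions. A Cauchy--Schwarz inequality shows that the zeros of $f$ do not destroy stationarity in the limit, and a maximum principle for $|\nabla w|^2$ carries the estimate up to the boundary. Section 2 prepares these tools and Section 3 proves the estimate. The remaining sections treat the conjectures.

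\section{Folded harmonic functions}

Let $w$ be folded harmonic in a connected open set. It is subharmonic, being continuous, nonnegative, and harmonic where positive. If $\psi\in C^1$ and $\psi(0)=0$, we may test with $\psi((w-\delta)_+)\varphi$ and let $\delta\to0$. This gives
\begin{equation}\label{chain}
\dv\big(\psi(w)\nabla w\big)=\psi'(w)|\nabla w|^2 .
\end{equation}

If continuous subharmonic functions $v_n$ converge locally uniformly, then the measures $\Delta v_n$ have locally bounded mass. For $\varphi\in C_c^\infty$ we then have
\begin{equation}\label{strong}
\int\varphi|\nabla(v_n-v_m)|^2=\frac12\int(v_n-v_m)^2\Delta\varphi-\int\varphi\,(v_n-v_m)\,\Delta(v_n-v_m)\longrightarrow0 ,
\end{equation}
so the convergence holds in $H^1_{loc}$. In particular, a locally uniform limit of folded harmonic functions is folded harmonic if it lies in $C^{0,2/3}_{loc}$.

We recall Almgren's monotonicity formula. Set
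\[
E(x,r)=r^{2-N}\int_{B_r(x)}|\nabla w|^2,\qquad H(x,r)=r^{1-N}\int_{\partial B_r(x)}w^2,\qquad\mathcal N=E/H .
\]
From \eqref{chain} with $\psi(s)=s$, from \eqref{stat} with radial fields, and from the Cauchy--Schwarz inequality,
\begin{equation}\label{alm}
rH'=2E,\qquad rE'=2r^{3-N}\int_{\partial B_r(x)}(\partial_rw)^2\ge2E^2/H .
\end{equation}
So, unless $w\equiv0$, $H$ is positive and the frequency $\mathcal N(x,\cdot)$ is nondecreasing. If the frequency is a constant $\gamma$, then $w$ is homogeneous of degree $\gamma$ about $x$. Since $r(\log H)'=2\mathcal N$, a bound $w(y)\le C|y-x|^\gamma$ near $x$ implies $\mathcal N(x,0^+)\ge\gamma$. The same bound near infinity implies $\mathcal N(x,\infty)\le\gamma$.

The next two lemmas are essentially contained in \cite{DWW,NTTV}. We write $[w]_{\gamma,D}$ for the H\"older seminorm.

\begin{lem}\label{liou}
If $w$ is folded harmonic in $\R^N$ and $[w]_{\gamma,\R^N}<\infty$ for some $\gamma\in(0,1)$, then $w$ is constant.
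\end{lem}
\begin{proof}
Suppose not. Then $Z=\{w=0\}$ is nonempty by Liouville's theorem. At each $x\in Z$ the frequency is identically $\gamma$, so $w$ is homogeneous about $x$. Hence $Z$ contains the line through any two of its points, and is an affine subspace. If its codimension is at least two, it is removable and $w\equiv0$. If it is a hyperplane, odd reflection from either side gives an entire harmonic function of sublinear growth, and again $w\equiv0$.
\end{proof}

\begin{lem}\label{lip}
If $w$ is folded harmonic in $B_R$, then $|\nabla w|\le C(N)R^{-1}\sup_{B_R}w$ in $B_{R/4}$.
\end{lem}
\begin{proof}
Let $\alpha$ be the smaller of $1$ and the infimum of $\mathcal N(z,0^+)$ over all zeros $z$ of all nontrivial folded harmonic functions. Then $\alpha\ge2/3$. We first show that
\begin{equation}\label{alpha}
[w]_{\alpha,B_{R/4}}\le CR^{-\alpha}\sup_{B_R}w .
\end{equation}
Normalize $R=\sup w=1$, and put $d=\min\{\dist(\cdot,\{w=0\}),1/10\}$. At zeros $z\in B_{1/2}$ we have $H(z,r)\le Cr^{2\alpha}$ for $r\le1/4$. Subharmonicity then gives $w\le Cd^\alpha$ in $B_{1/4}$. The gradient estimate for positive harmonic functions gives $|\nabla w|\le Cd^{\alpha-1}$ where $w>0$. Using the second bound when $|x-y|\le d(x)/2$, and the first otherwise, we get \eqref{alpha}.

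Suppose $\alpha<1$. After rescaling, there are folded harmonic functions $w_n$ in $B_{2n}$ with $w_n(0)=0$, $H(0,1)=1$ and $\mathcal N(0,2n)\le\alpha+1/n$. Then $\sup_{B_R}w_n\le CR^{\alpha+1/n}$ for $1\le R\le n$. By \eqref{alpha}, a subsequence converges to a nonconstant folded harmonic function with $[w]_{\alpha,\R^N}<\infty$. This contradicts Lemma \ref{liou}, so $\alpha=1$.
\end{proof}

The following property can also be derived from the regularity theory of \cite{TT}. We give a direct proof.

\begin{prop}\label{sub}
If $w$ is folded harmonic, then $|\nabla w|^2$ coincides almost everywhere with a subharmonic function $g$, and $g=|\nabla w|^2$ everywhere in $\{w>0\}$.
\end{prop}
\begin{proof}
Assume $w\not\equiv0$, and let $A(x,r)$ be the mean of $|\nabla w|^2$ over $B_r(x)$. If $w(x)>0$, then $A(x,r)$ is nondecreasing for small $r$. If $w(x)=0$, then $\mathcal N\ge1$ by Lemma \ref{lip}, so $rE'\ge2E$ by \eqref{alm}, and $A(x,r)$ is nondecreasing for all $r$. Thus $g(x)=A(x,0^+)$ equals $|\nabla w|^2$ almost everywhere, and satisfies the sub-mean value inequality on small balls around each point.

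It remains to prove that $g$ is upper semicontinuous at a zero $x$. Along zeros $z\to x$ this follows from $g(z)\le A(z,r)\to A(x,r)$. Let $\ell$ be the upper limit of $|\nabla w(y)|$ as $y\to x$ with $w(y)>0$. We may assume $\ell>0$. Take $y_n\to x$ realizing $\ell$, a zero $z_n$ nearest to $y_n$, and $d_n=|y_n-z_n|$.

Along a subsequence, $(y_n-z_n)/d_n\to e$, and $w(z_n+d_n\,\cdot)/d_n$ converges to a folded harmonic function $v$ in $\R^N$. It satisfies $v(0)=0$ and $|\nabla v|\le\ell$, and it is positive and harmonic in $B_1(e)$ with $|\nabla v(e)|=\ell$. By the strong maximum principle, $v$ is affine on the component of $\{v>0\}$ containing $e$. Hence $v(y)=\ell\langle y,e\rangle$ for $\langle y,e\rangle\ge0$.

The frequency of $v$ at $0$ is identically one, so $v$ is homogeneous of degree one. On the opposite hemisphere $v$ therefore either vanishes or has Rayleigh quotient $N-1$, which is the first Dirichlet eigenvalue. So $v=b|\langle y,e\rangle|$ on that side for some $b\ge0$, and \eqref{stat} with $X=\varphi e$ gives $b=\ell$. By strong convergence, $A(z_n,d_n)\to\ell^2$. Therefore $A(x,r)=\lim A(z_n,r)\ge\ell^2$ for every small $r$, and $g(x)\ge\ell^2$.
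\end{proof}

\begin{lem}\label{half}
Let $w$ be folded harmonic in $\{x_N>0\}$ and uniformly continuous up to the boundary. If $w\le A$, and $w=A$ on $\{x_N=0\}$, then $w\equiv A$.
\end{lem}
\begin{proof}
We may assume $A>0$. Then $w$ is positive, hence harmonic, in a strip $0<x_N<\delta$, and $w-A$ extends harmonically across the boundary by odd reflection. So the even extension of $g$ is subharmonic in $\R^N$ and bounded for $|x_N|\le\delta/2$. By Lemma \ref{lip}, $g\le CA^2/x_N^2$. The maximum principle for bounded subharmonic functions in the slab $|x_N|<R$ gives $g\le CA^2/R^2$. Now let $R\to\infty$.
\end{proof}

\section{A H\"older estimate for all solutions}

\begin{thm}\label{holder}
Let $f$ be admissible. There is $C=C(\Omega,f)$ such that $\|u\|_{C^{0,2/3}(\bar\Omega)}\le C$ for every $\lambda$ and every solution $u$ of $(S)_{\lambda,f}$.
\end{thm}

The profile enters the proof only through the following lemma.

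\begin{lem}\label{limit}
Let $v_n>0$ solve $\Delta v_n=\eps_na_n^2/v_n^2$ in open sets that eventually contain each compact subset of $D$. Assume that $0<\eps_n\to0$, and that $a_n$ is bounded in $L^\infty_{loc}(D)\cap H^1_{loc}(D)$. If $v_n\to v\in C^{0,2/3}_{loc}(D)$ locally uniformly, then $v$ is folded harmonic in $D$.
\end{lem}
\begin{proof}
Clearly $v$ is harmonic where it is positive, and $v_n\to v$ in $H^1_{loc}$ by \eqref{strong}. Let $X\in C^1_c(D;\R^N)$ have support $S$. Integrating by parts twice,
\begin{align*}
\int|\nabla v_n|^2\dv X-2\langle DX\,\nabla v_n,\nabla v_n\rangle&=2\int\langle X,\nabla v_n\rangle\Delta v_n\\
&=2\eps_n\int\frac{a_n}{v_n}\big(a_n\dv X+2\langle X,\nabla a_n\rangle\big).
\end{align*}
By the Cauchy--Schwarz inequality and the equation, the last term is bounded in absolute value by
\[
C\eps_n^{1/2}\Big(\int_S\Delta v_n\Big)^{1/2}\Big(\int_Sa_n^2+|\nabla a_n|^2\Big)^{1/2}.
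\]
The masses $\int_S\Delta v_n$ are bounded, so this tends to zero and \eqref{stat} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Suppose that $w_n=1-u_n$ comes from solutions with $L_n=[w_n]_{2/3,\bar\Omega}\to\infty$. Since $w_n$ is Lipschitz, the seminorm is attained at two points $x_n\ne y_n$. Put $r_n=|x_n-y_n|$. Then $L_nr_n^{2/3}\le1$, so $r_n\to0$. In $\Omega_n=(\Omega-x_n)/r_n$ define
\[
v_n(y)=\frac{w_n(x_n+r_ny)}{L_nr_n^{2/3}},\qquad a_n(y)=\sqrt{f(x_n+r_ny)} .
\]
Extend $v_n$ to $\R^N$ by its boundary value $A_n=(L_nr_n^{2/3})^{-1}$. Then $v_n\le A_n$, $[v_n]_{2/3,\R^N}=1$, and $|v_n(0)-v_n(e_n)|=1$ for a unit vector $e_n$. Moreover,
\[
\Delta v_n=\eps_na_n^2/v_n^2\quad\text{in }\Omega_n,\qquad\eps_n=\lambda_n/L_n^3\le\lambda^*/L_n^3\to0 .
\]
Along a subsequence, $\Omega_n$ converges to a set $D$ that is $\R^N$ or a half-space. Condition \eqref{adm} is scale invariant, so $a_n$ is bounded in $L^\infty_{loc}(D)\cap H^1_{loc}(D)$.

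Suppose first that $v_n(0)\to\infty$ along a subsequence. Then $\Delta v_n\to0$ locally uniformly in $D$. A subsequence of $v_n-v_n(0)$ converges to a nonconstant function of sublinear growth, harmonic in $D$ and constant outside $D$. Liouville's theorem excludes this, after a reflection if $D$ is a half-space.

So $v_n(0)$ is bounded, and a subsequence of $v_n$ converges to a nonconstant $v$ with $[v]_{2/3,\R^N}\le1$. By Lemma \ref{limit}, $v$ is folded harmonic in $D$. If $D=\R^N$, this contradicts Lemma \ref{liou}. If $D$ is a half-space, then $A_n$ tends to a finite limit $A$, with $v\le A$ in $D$ and $v=A$ outside $D$. This contradicts Lemma \ref{half}.
\end{proof}

\section{The quenching branch and exact multiplicity near pull-in}

We first remove the restriction \eqref{power} from Theorem A.

\begin{thm}\label{index}
Let $2\le N\le7$ and let $f$ be admissible. If $u_n$ solves $(S)_{\lambda_n,f}$ and $\|u_n\|_\infty\to1$, then $m(u_n,\lambda_n)\to\infty$.
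\end{thm}
\begin{proof}
Suppose that $m(u_n,\lambda_n)\le k$ along a subsequence. By Theorem \ref{holder} we may assume that $w_n=1-u_n$ converges uniformly to some $w\in C^{0,2/3}(\bar\Omega)$, with $w(x_0)=0$ at a point $x_0\in\Omega$. Put $v_n=\log w_n$. Since $\lambda_nf/w_n^3=\Delta v_n+|\nabla v_n|^2$, the quadratic form of $L_{u_n,\lambda_n}$ is $Q_{v_n}$, where
\[
Q_v(\varphi)=\int|\nabla\varphi|^2-2|\nabla v|^2\varphi^2+4\varphi\langle\nabla v,\nabla\varphi\rangle .
\]

Call a ball stable for $n$ if $Q_{v_n}\ge0$ on functions supported in it. By a diagonal argument, we may assume that each ball with rational centre and radius is either stable for all large $n$, or unstable for all large $n$. No $k+1$ disjoint balls can be unstable. So all points of $\Omega$, except for a set $\Sigma$ of at most $k$ points, lie in a ball that is stable for all large $n$.

In such a ball, Young's inequality gives $\int|\nabla v_n|^2\varphi^2\le5\int|\nabla\varphi|^2$. Now $\Omega\setminus\Sigma$ is connected, and $v_n$ is bounded near $\partial\Omega$. Hence $v_n\rightharpoonup v=\log w$ in $H^1_{loc}(\Omega\setminus\Sigma)$. For Lipschitz $\varphi$ with compact support in $\Omega\setminus\Sigma$, it follows that
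\begin{equation}\label{usc}
\limsup Q_{v_n}(\varphi)\le Q_v(\varphi).
\end{equation}

Write $r=|x-x_0|=e^{-t}$, and let $\mu(t)$ be the mean of $-v$ over the sphere of radius $r$. For large $t$ the function $\mu$ is in $H^1_{loc}$, and the H\"older bound gives $\mu(t)\ge\frac23t-C$. For $\varphi=r^{1-N/2}\eta(t)$, Jensen's inequality gives
\begin{align*}
\frac{Q_v(\varphi)}{|S^{N-1}|}&\le\int\eta'^2+\Big(\frac{(N-2)^2}4-2\mu'^2-2(N-2)\mu'\Big)\eta^2-4\mu'\eta\eta'\,dt\\
&\le\int5\eta'^2+(A-B\mu')\eta^2\,dt,\qquad A=\frac{(N-2)^2}4+\frac49,\quad B=2(N-2)+\frac43 .
\end{align*}
Here we used $-4\mu'\eta\eta'\le\mu'^2\eta^2+4\eta'^2$ and $\mu'^2\ge\frac43\mu'-\frac49$. Note that $A<\frac23B$ for $2\le N\le7$.

Fix a large $s$. Let $\eta$ equal $1$ on $[s+1,T]$, vanish outside $[s,T+1]$, and be linear in between. Then $\int\mu'\eta^2=-\int\mu\,(\eta^2)'\ge\frac23T-C_s$. So the last integral above is at most $C_s'+(A-\frac23B)T$, which is negative for large $T$. Repeating the construction, we obtain $k+1$ functions with disjoint supports on which $Q_v<0$. By \eqref{usc} this contradicts $m(u_n,\lambda_n)\le k$.
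\end{proof}

\begin{remark}\label{c1}
The proof of Conjecture 1 in \cite[Section 2]{EG} uses the form \eqref{power} only through the implication of Theorem \ref{index}. Conjecture 1 therefore holds for every smooth nontrivial $f\ge0$ on $\bar\Omega$.
\end{remark}

We can now prove Conjecture 3. By Theorem \ref{index}, the minimal solutions satisfy
\begin{equation}\label{reg}
\sup_{\lambda<\lambda^*}\|u_\lambda\|_\infty<1
\end{equation}
when $2\le N\le7$. For H\"older continuous profiles this is due to Ghoussoub and Guo \cite{GG}.

\begin{thm}\label{two}
Let $f$ be admissible. Assume that $2\le N\le7$ or, more generally, that \eqref{reg} holds. Then there is $\delta>0$ such that $(S)_{\lambda,f}$ has exactly two solutions for every $\lambda\in(\lambda^*-\delta,\lambda^*)$.
\end{thm}
\begin{proof}
Write $\beta(u)=(1-u)^{-2}$. By \eqref{reg}, $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ solves $(S)_{\lambda^*,f}$. The first eigenvalue of $L_{u^*,\lambda^*}$ is nonnegative, and it is zero because otherwise the implicit function theorem would give solutions beyond $\lambda^*$. Let $\varphi>0$ be the eigenfunction.

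Since $\int f\beta(u^*)\varphi>0$, the theorem of Crandall and Rabinowitz \cite[Theorem 3.2]{CR} applies in $W^{2,p}\cap W^{1,p}_0$, $p>N$. The solutions near $(\lambda^*,u^*)$ form a smooth curve $(\lambda(s),u^*+s\varphi+o(s))$, with
\[
\lambda'(0)=0,\qquad\lambda''(0)=-\lambda^*\frac{\int f\beta''(u^*)\varphi^3}{\int f\beta(u^*)\varphi}<0 .
\]
So exactly two solutions lie near $u^*$ when $\lambda$ is slightly below $\lambda^*$. It remains to show that any solutions $u_n$ with $\lambda_n\uparrow\lambda^*$ converge to $u^*$ in $W^{2,p}$.

As in the proof that extremal solutions are unique \cite{Ma}, we test with $\varphi$. Put
\[
R_n=\beta(u_n)-\beta(u^*)-\beta'(u^*)(u_n-u^*)\ge3(u_n-u^*)^2 .
\]
Multiplying the equation for $u_n-u^*$ by $\varphi$ gives
\[
\lambda_n\int f\varphi R_n=(\lambda^*-\lambda_n)\int f\varphi\big[\beta(u^*)+\beta'(u^*)(u_n-u^*)\big]\longrightarrow0 .
\]
Hence $\int f\varphi\,|\beta(u_n)-\beta(u^*)|\to0$, and so $\int\varphi\,|\Delta(u_n-u^*)|\to0$. Since $\varphi\ge c\dist(\cdot,\partial\Omega)$, it follows that $u_n\to u^*$ in $L^1$. By Theorem \ref{holder} the convergence is uniform. Since $\max u^*<1$, it also holds in $W^{2,p}$.
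\end{proof}

\section{Uniqueness for small voltage in rigid domains}

Suppose that $\Omega$ is not rigid, and let $w\not\equiv1$ be a folded harmonic function with boundary value $1$. Then $w$ has a zero, for otherwise it would be harmonic. Also $w<1$ in $\Omega$ by the strong maximum principle. Near $\partial\Omega$ it is harmonic and smooth up to the boundary, and $\partial_\nu w>0$ on $\partial\Omega$ by Hopf's lemma. With Lemma \ref{lip}, this shows that $w$ is Lipschitz in $\bar\Omega$.

\begin{thm}\label{small}
\begin{enumerate}
\item If $\Omega$ is rigid and $f$ is admissible, then $u_\lambda$ is the only solution of $(S)_{\lambda,f}$ for all small $\lambda$.
\item If $\Omega$ is not rigid and $w$ is as above, then $f=|\nabla w|^2$ is admissible, and $(S)_{\lambda,f}$ has at least two solutions for all small $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $u_n$ be any solutions with $\lambda_n\to0$. By Theorem \ref{holder} and Lemma \ref{limit}, every subsequence of $1-u_n$ has a uniform limit point that is folded harmonic and equals $1$ on $\partial\Omega$. Rigidity forces $u_n\to0$ uniformly. So for small $\lambda$ all solutions are at most $1/2$. Two of them, $u$ and $\tilde u$, then satisfy
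\[
\int|\nabla(u-\tilde u)|^2\le16\lambda\|f\|_\infty\int(u-\tilde u)^2 .
\]
By Poincar\'e's inequality they coincide when $\lambda$ is small.

(2) The function $g$ of Proposition \ref{sub} is bounded and subharmonic, so it lies in $H^1_{loc}$. In $\{w>0\}$ we have $\Delta g=2|D^2w|^2$. If $B_{2r}(x)\subset\Omega$, testing $\Delta g\ge0$ with a cutoff gives
\[
\int_{B_r(x)\cap\{w>0\}}|D^2w|^2\le Cr^{N-2}\sup g .
\]
For $\delta>0$ we have $|\nabla\sqrt{g+\delta}|\le|D^2w|$ in $\{w>0\}$. Almost everywhere in $\{w=0\}$ we have $g=0$, and hence $\nabla g=0$. Letting $\delta\to0$ shows that $f=g$ is admissible.

Now consider the one-dimensional problem
\[
W''=\lambda W^{-2},\qquad W'(0)=0,\qquad W(1)=1 .
\]
It has a solution with $W(0)=m\in(0,1)$ exactly when
\[
\sqrt{2\lambda}=\int_m^1\Big(\frac1m-\frac1s\Big)^{-1/2}ds .
\]
The right-hand side is positive and continuous in $m$, and it tends to $0$ as $m\to0$ and as $m\to1$. So for small $\lambda$ there are two solutions, with different values of $m$. For each of them, \eqref{chain} with $\psi=W'$ gives
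\[
\Delta\big(W(w)\big)=W''(w)|\nabla w|^2=\frac{\lambda f}{W(w)^2}.
\]
Thus $u=1-W(w)$ solves $(S)_{\lambda,f}$. The two solutions differ at the zeros of $w$.
\end{proof}

\begin{thm}\label{rigid}
The domain $\Omega$ is rigid in each of the following cases.
\begin{enumerate}
\item The mean curvature of $\partial\Omega$ is nonnegative.
\item There is $X\in C^1(\bar\Omega;\R^N)$ such that $2\langle DX\,\xi,\xi\rangle\le|\xi|^2\dv X$ in $\Omega$ for all $\xi$, and $\langle X,\nu\rangle$ is nonnegative and not identically zero on $\partial\Omega$.
\end{enumerate}
If $\partial\Omega$ is disconnected, then $\Omega$ is not rigid, and uniqueness for small $\lambda$ fails for a profile $f\in C^\infty(\bar\Omega)$.
\end{thm}
\begin{proof}
Suppose that $w\not\equiv1$ is as above.

(1) Let $\kappa\ge0$ be the sum of the principal curvatures. On $\partial\Omega$ we have $\partial_{\nu\nu}w+\kappa\,\partial_\nu w=0$, and so $\partial_\nu g=-2\kappa g\le0$. Since $g$ is subharmonic in $\Omega$ and smooth near the boundary, Hopf's lemma forces $g$ to be constant. Then $D^2w=0$ near $\partial\Omega$. So $\nu=\nabla w/|\nabla w|$ is locally constant on $\partial\Omega$, which is impossible.

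(2) Since $w$ is smooth and harmonic near $\partial\Omega$, \eqref{stat} extends to the Pohozaev identity
\[
\int_\Omega|\nabla w|^2\dv X-2\langle DX\,\nabla w,\nabla w\rangle=-\int_{\partial\Omega}|\nabla w|^2\langle X,\nu\rangle .
\]
The left-hand side is nonnegative and the right-hand side is negative, a contradiction.

Finally, if $\partial\Omega$ is disconnected, let $h$ be harmonic, equal to $1$ on one component and to $-1$ on the others. Apply Theorem \ref{small} with $w=|h|$ and $f=|\nabla h|^2$.
\end{proof}

\begin{remark}
Case (1) includes all convex domains, and also domains with topology, such as thin solid tori. Case (2) includes star-shaped domains in every dimension $N\ge2$, with $X=x$, and the domains with $M(\Omega)<\frac12$ considered in \cite{EG,Sc}. It also includes simply connected planar domains, with $X=\Phi/\Phi'$ and $\Phi$ a Riemann map onto the disc. So in the plane, rigidity is the same as simple connectivity.
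\end{remark}

\begin{remark}
Some condition like \eqref{adm} is necessary. In the unit ball, $f=(|x|-\frac12)_+^\gamma$ is admissible for every $\gamma>1$. For the Lipschitz profile with $\gamma=1$, uniqueness fails.

Indeed, let $w$ be the radial solution of $\Delta w=\lambda f/w^2$ that equals $m$ in $B_{1/2}$. If $w(1)\le1$, then $w'\le C$ on $[\frac12,\frac34]$, because $r^{N-1}w'$ increases. Inserting $w\le m+C(r-\frac12)$ in the equation gives $w'(\frac34)\ge c\lambda\log(1/m)$, which is impossible for small $m$. So $w(1)>1$ for small $m$, and also for $m=1$. When $\lambda$ is small, $w(1)<1$ for $m=\frac12$. Hence there are two solutions.
\end{remark}

\section{Non-uniqueness in a domain diffeomorphic to a ball}

In higher dimensions rigidity is not a topological property. The zero set of a two-valued harmonic function can be a compact union of sheets that does not separate space, as in Bing's house with two rooms. To construct such a function we impose a cyclic symmetry of odd order, which forces it to vanish fast enough on its branching set. He \cite{He} used this device for $\mathbb Z/2$ harmonic $1$-forms on closed manifolds. Here the symmetry is conformal, and it is not a symmetry of the domain.

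\begin{thm}\label{ball}
For every $N\ge3$ and $k\in\mathbb N$ there are a bounded domain $\Omega\subset\R^N$ with analytic boundary and an admissible profile $f\in C^k(\bar\Omega)$ such that $\bar\Omega$ is diffeomorphic to a closed ball, and $(S)_{\lambda,f}$ has at least two solutions for all small $\lambda$.
\end{thm}
\begin{proof}
Fix an odd integer $q\ge k+3$. Write $x=(z,y)\in\mathbb C\times\R^{N-2}$ with $z=\rho e^{i\vartheta}$. Let $\Gamma=\{z=0\}$, and let $M$ be the universal cover of $\R^N\setminus\Gamma$, on which $\vartheta\in\R$. Let $R$ be the rotation $\vartheta\mapsto\vartheta+2\pi/q$. Put
\[
W_j=R^j\{|\vartheta|<\pi/q\},\qquad p=(1,0),\qquad p_j=R^jp,\qquad\mathcal C=\{\rho=1,\ y=0\}.
\]
In $\R^N$ the indices are taken modulo $q$.

Let $G\sim|x-p|^{2-N}$ be the Green function of the wedge $W_0$ with pole $p$. It is even in $\vartheta$, so odd reflection in the walls extends it to $M$ with $G\circ R=-G$. For $s\in M$, transport $G$ by a rotation in $\vartheta$, a dilation and a translation in $y$ that together take $p$ to $s$, and renormalize. This gives $G_s$ with $G_s\circ R=-G_s$, harmonic except for the poles $(-1)^j|x-R^js|^{2-N}$.

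Compare $G$ in $W_0$ with the harmonic function $\rho^{q/2}\cos(q\vartheta/2)$ and with its Kelvin transform. This gives, uniformly for $s$ in compact sets,
\begin{equation}\label{decay}
|G_s(x)|\le C\rho^{q/2}(1+|x|)^{2-N-q}\qquad\text{near }\Gamma\cup\{\infty\}.
\end{equation}
If $h$ is a superposition of the $G_s$, then $|x-p|^{N-2}|h|$ is single-valued on $S^N=\R^N\cup\{\infty\}$. In the coordinate $\xi=I(x)=(x-p)/|x-p|^2$ it is the modulus of the Kelvin transform of $h$.

\medskip\noindent{\em Step 1: one ball in each wedge.} Let $F_0=|x-p|^{N-2}|G|$. It vanishes on the boundaries of the wedges in $S^N$. It is infinite at $p_j$ for $j\ne0$, and its maximum in $W_0$ is $F_0(p)=1$. We claim that $F_0$ has no critical point in $W_j\setminus\{p_j\}$.

In the coordinate $\xi$, the function $F_0$ is harmonic in $I(W_j\setminus\{p_j\})$. The walls become spherical caps or flat discs with common axis $I(\mathcal C)$, and $I(p_j)$ lies on this axis or at infinity. So $F_0$ is axially symmetric. Suppose it has a critical point $\xi_0$ with value $c$, and let $\Pi$ be a plane containing $\xi_0$ and the axis.

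By the maximum principle, the subset $\{F_0>c\}$ of $I(W_j)$ is connected, and so is the union of $\{F_0<c\}$ with $\partial I(W_j)$. Both sets are axially symmetric and meet the axis, so their traces on $\Pi$ are connected. On the other hand, the leading term of $(F_0-c)|_\Pi$ at $\xi_0$ has degree at least two. It is a planar harmonic polynomial if $\xi_0$ is off the axis, and the trace of a zonal harmonic otherwise. So four short segments issue from $\xi_0$ in $\Pi$ on which $F_0-c$ has alternating signs. Joining the two positive ones within $\{F_0>c\}\cap\Pi$ gives a Jordan curve that separates the two negative ones. This contradiction proves the claim.

The level sets of $F_0$ close to $p_j$ are nearly round spheres. For $j=0$ this holds because $F_0=1-b|x-p|^{N-2}+O(|x-p|^{N-1})$ with $b>0$. By the claim,
\[
B_j=\{F_0\ge1/2\}\cap W_j
\]
is a smooth closed ball. By axial symmetry, $\nabla F_0$ is tangent to $\mathcal C$ at the points of $\mathcal C$. So $F_0$ is strictly monotone on each side of $p_j$ in $\mathcal C\cap W_j$, and $\mathcal C$ crosses $\partial B_j$ orthogonally.

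\medskip\noindent{\em Step 2: arcs between the balls.} For $x\in W_0$ and $j\ne0$ we have $|R^jx-p|>|x-p|$, and hence $F_0(R^jx)>F_0(x)$. We can therefore choose $s_0\in\mathcal C\cap W_0$, with $\vartheta(s_0)>0$, such that
\[
F_0(s_0)<1/2<F_0(R^js_0)\qquad\text{for all }j\ne0 .
\]
Choose also $s_1\in\mathcal C\cap W_2$ with $\vartheta(s_1)<4\pi/q$ and $F_0(R^{-2}s_1)>1/2$. The open set $O=\{\max_jF_0\circ R^j<1/2\}$ contains the walls and $\Gamma$.

Let $\sigma\subset M$ be a smooth arc from $s_0$ to $s_1$ made of three pieces. The first follows $\mathcal C$, with $\vartheta$ increasing, to a point of $O\cap W_0$. The second stays in $O$ and crosses $W_1$ close to $\Gamma$. The third follows $\mathcal C$, with $\vartheta$ increasing, from a point of $O\cap W_2$ to $s_1$. Since $N\ge3$, we can put the second piece in general position, so that $\sigma$ projects to an embedded arc in $M/\langle R\rangle$.

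The projections $\sigma_j\subset\R^N$ of the arcs $R^j\sigma$ are then $q$ disjoint embedded arcs. For $j\ne0$, the arc $\sigma_j$ starts inside $B_j$, leaves it, and ends inside $B_{j+2}$. The arc $\sigma_0$ starts outside all the balls and ends inside $B_2$. Each of these boundary crossings happens once and is orthogonal, and the arcs meet the balls nowhere else. As $q$ is odd, the edges $j\to j+2$ form a single cycle. So the edges with $j\ne0$ join the balls in a chain.

\medskip\noindent{\em Step 3: the superlevel set.} For $\eps>0$ put
\[
h=G+\eps\int_\sigma G_s\,ds,\qquad F=|x-p|^{N-2}|h|,\qquad E=\{F\ge1/2\}\subset S^N ,
\]
where $E$ includes the points at which $F=\infty$. We claim that for small $\eps$, the value $1/2$ is regular and $E$ is diffeomorphic to a closed ball.

Near $\sigma_j$, use the lift $R^j\sigma$ and multiply $h$ by $(-1)^j$. This gives $F=|\varphi+\eps U|$, where $\varphi$ is smooth, $|\varphi|=F_0$, and
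\[
U=|x-p|^{N-2}\int_{\sigma_j}|x-s|^{2-N}ds+\text{a smooth function}.
\]
Since $G$ has the same sign in $W_j$ and $W_{j+2}$, we have $\varphi=F_0$ near the two end pieces of $\sigma_j$. On the middle piece $|\varphi|<1/2$.

Take tubular coordinates $(t,x')$ along $\sigma_j$, with $r=|x'|\le\delta$, completed by a half-ball at the free end of $\sigma_0$. We use normal coordinates, except near the crossing points. There we take the slices $t={\rm const}$ to be level sets of $\varphi$, which is possible by orthogonality. Thus near each crossing point we may write $\varphi=1/2-t$ for $|t|\le t_0$.

Let $\ell(r)=r^{3-N}$ if $N\ge4$, and $\ell(r)=\log(1/r)$ if $N=3$. For small $\delta$,
\begin{equation}\label{wire}
C^{-1}\ell(r)\le U\le C\ell(r),\qquad r\partial_rU\le-C^{-1}r^{3-N},\qquad|\partial_tU|\le CU ,
\end{equation}
where the last bound is asserted only near the crossing points. To see this, let $s\in\sigma_j$ be at distance $|\tau|$ along the arc from the foot of $x$. Then
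\[
|x-s|^2\asymp r^2+\tau^2,\qquad\langle r\partial_r,x-s\rangle\ge cr^2-Cr(r^2+\tau^2).
\]
Integration in $\tau$ gives the first two bounds, because $r\ell(r)=o(r^{3-N})$. The third follows by differentiating in $t$ with $x'$ and $\tau$ fixed, since then $|\partial_t(x-s)|\le C(r+|\tau|)$.

Fix $t_0$ small, then $\delta$ small, and let $\eps\to0$. Outside the tubes $r<\delta/2$, the set $E$ is a $C^1$-small perturbation of $\bigcup B_j$. In the tubes $U>0$ and $\varphi>-1/2$, so there $E=\{\varphi+\eps U\ge1/2\}$. This includes the parts of the tubes that lie inside the balls. The other parts are of two kinds.

Where $|t|\le t_0$ near a crossing point, the level set is given by $t=\eps U$. On it, $\partial_t(\varphi+\eps U)\le-1+Ct_0<0$ by \eqref{wire}. So in this region $E$ is obtained from the ball by pushing its boundary along the $t$-lines.

On the rest of the tube, from $t=t_0/2$ onwards, we have $\varphi\le1/2-c_0$ for some $c_0>0$. So $\eps U\ge c_0$ on the level set, and $r\to0$ there as $\eps\to0$. By \eqref{wire}, on the level set
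\[
r\partial_r(\varphi+\eps U)\le Cr-c/\log(1/r)<0 .
\]
So each ray leaving $\sigma_j$ meets the level set exactly once, and transversally. In this region $E$ is a thin solid tube around $\sigma_j$, with a cap at the free end if $j=0$.

Hence $E$ consists of $q$ balls, joined in a chain by $q-1$ one-handles, with one finger attached along $\sigma_0$. This proves the claim.

\medskip\noindent{\em Step 4: conclusion.} By the disc theorem \cite{Pa}, a smoothly embedded closed ball in $S^N$ is carried to a hemisphere by a diffeomorphism of $S^N$. So the closure of $S^N\setminus E$ is also a closed ball. Since $F(p)=1$, the point $p$ is interior to $E$. Therefore
\[
\Omega=I(S^N\setminus E)
\]
is bounded and $\bar\Omega$ is diffeomorphic to a closed ball. Its boundary is analytic, being locally a regular level set of a harmonic function.

The function $w=2F\circ I^{-1}$ equals $1$ on $\partial\Omega$. It vanishes on the round $(N-2)$-sphere $\tilde\Gamma=I(\Gamma\cup\{\infty\})\subset\Omega$. Off $\tilde\Gamma$ it is locally $|\tilde h|$, with $\tilde h$ harmonic and determined up to sign. Let $d=\dist(\cdot,\tilde\Gamma)$, which is comparable to $\rho/(1+|x|)^2$ near $\tilde\Gamma$. Then \eqref{decay} gives $|\tilde h|\le Cd^{q/2}$, and interior estimates give $|D^i\tilde h|\le C_id^{q/2-i}$.

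In particular $w$ is Lipschitz. The tensor $|\nabla\tilde h|^2{\rm Id}-2\nabla\tilde h\otimes\nabla\tilde h$ is single-valued, bounded and divergence free off $\tilde\Gamma$. As $\tilde\Gamma$ has codimension two, \eqref{stat} holds in all of $\Omega$. So $w$ is folded harmonic and $\Omega$ is not rigid.

Finally, $f=|\nabla\tilde h|^2$ satisfies $|D^if|\le C_id^{q-2-i}$, so $f\in C^{q-3}(\bar\Omega)\subset C^k(\bar\Omega)$. Theorem \ref{small} completes the proof.
\end{proof}

\begin{remark}
The non-uniqueness statements above use a profile adapted to the domain, and the profile of Theorem \ref{ball} vanishes on $\tilde\Gamma$. For the single profile $f\equiv1$ we prove that rigidity is sufficient for uniqueness, but not that it is necessary. In particular, we do not know whether $(S)_{\lambda,1}$ has a unique solution for small $\lambda$ in the domain of Theorem \ref{ball}.
\end{remark}

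\begin{thebibliography}{99}
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation, perturbation of simple eigenvalues, and linearized stability, Arch. Rational Mech. Anal. 52 (1973).
\bibitem{DWW} J. D\'avila, K. Wang and J. Wei, Qualitative analysis of rupture solutions for a MEMS problem, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
\bibitem{Do} S. Donaldson, Deformations of multivalued harmonic functions, Q. J. Math. 72 (2021).
\bibitem{E} P. Esposito, Compactness of a nonlinear eigenvalue problem with a singular nonlinearity, Commun. Contemp. Math. 10 (2008).
\bibitem{EG} P. Esposito and N. Ghoussoub, Uniqueness of solutions for an elliptic equation modeling MEMS, Methods Appl. Anal. 15 (2008), 341--354.
\bibitem{EGG} P. Esposito, N. Ghoussoub and Y. Guo, Compactness along the branch of semistable and unstable solutions for an elliptic problem with a singular nonlinearity, Comm. Pure Appl. Math. 60 (2007).
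\bibitem{FZ} P. Feng and Z. Zhou, Multiplicity and symmetry breaking for positive radial solutions of semilinear elliptic equations modelling MEMS on annular domains, Electron. J. Differential Equations 2005, No. 146.
\bibitem{GG} N. Ghoussoub and Y. Guo, On the partial differential equations of electrostatic MEMS devices: stationary case, SIAM J. Math. Anal. 38 (2007).
\bibitem{GW} Z. Guo and J. Wei, Infinitely many turning points for an elliptic problem with a singular non-linearity, J. London Math. Soc. 78 (2008).
\bibitem{He} S. He, Existence of nondegenerate $\mathbb Z_2$ harmonic 1-forms via $\mathbb Z_3$ symmetry, arXiv:2202.12283.
\bibitem{JL} D. D. Joseph and T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, Arch. Rational Mech. Anal. 49 (1973).
\bibitem{Ma} Y. Martel, Uniqueness of weak extremal solutions of nonlinear elliptic problems, Houston J. Math. 23 (1997).
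\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini and G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, Comm. Pure Appl. Math. 63 (2010).
\bibitem{Pa} R. S. Palais, Extending diffeomorphisms, Proc. Amer. Math. Soc. 11 (1960).
\bibitem{PB} J. A. Pelesko and D. H. Bernstein, Modeling MEMS and NEMS, Chapman \& Hall/CRC, 2002.
\bibitem{Sc} R. Schaaf, Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry, Adv. Differential Equations 5 (2000).
\bibitem{TT} H. Tavares and S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, Calc. Var. Partial Differential Equations 45 (2012).
\bibitem{WY} K. Wang and G. Yi, Blow up analysis for a parabolic MEMS problem, I: H\"older estimate, arXiv:2404.03223.
\bibitem{WZ} W. Wang and Z. Zhang, Fine structure of rupture set for semilinear elliptic equation with singular nonlinearity, arXiv:2411.16048.
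\end{thebibliography}
\end{document}
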